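\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=30mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\hu}{\hat u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Limsup}{Lim\,sup}
\DeclareMathOperator{\Liminf}{Lim\,inf}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The non-thermal fixed point of overoccupied gluons]{On the non-thermal fixed point of a kinetic model for overoccupied gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

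\begin{document}

\begin{abstract}
We study the Boltzmann equation for an isotropic gluon plasma in the small angle approximation of Blaizot, Liao and McLerran. It is a nonlinear Fokker--Planck equation whose temperature is determined by the solution and which exchanges particles with a condensate at zero momentum. Simulations indicate that highly occupied states forget their initial shape and approach a universal self-similar cascade $t^{-4/7}F(t^{-1/7}p)$, called a non-thermal fixed point. We prove this prediction. We construct global solutions, show that there is exactly one normalized profile of finite energy, and show that it attracts all solutions for which $pf$ is initially bounded and the energy is finite and positive. The result is uniform in the occupancy and covers the whole time window before quantum corrections become relevant.
\end{abstract}

\maketitle

\section{Introduction}

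\noindent A Bose gas with very large occupation numbers is not expected to relax directly to equilibrium. Instead it enters a long self-similar stage, in which only a conserved quantity of the initial state is remembered. Micha and Tkachev \cite{MT} described this mechanism for the early universe, and Berges et al.\ \cite{BRS} introduced the name non-thermal fixed point. The concept is now a standard part of the theory of heavy ion collisions and of cold atoms, cf.\ \cite{BHMV,Be}. A basic example is the homogeneous gluon plasma with occupancy of order $1/\eps$. Kurkela and Moore \cite{KM1} and Blaizot et al.\ \cite{BGLMV} predicted that its typical momentum grows like $t^{1/7}$ and its occupancy decays like $t^{-4/7}$, for about $\eps^{-7/4}$ initial collision times. This behavior was observed in lattice simulations \cite{KM2,Sch} and in numerical kinetic theory \cite{AKLM}.\\

\noindent If only elastic collisions at small angles are retained, the kinetic description reduces to the Fokker--Planck type equation of Blaizot, Liao and McLerran \cite{BLM}. Blaizot, Wu and Yan \cite{BWY} supplied the boundary condition that continues it beyond the onset of condensation. The approach to the self-similar regime was investigated by Heller et al.\ \cite{HMP}. The work closest to ours is that of De Lescluze and Heller \cite{DH}. They computed the profile and the spectrum of the linearized problem numerically, and they observed that self-consistency of the temperature selects a profile with a Gaussian tail. Perturbative stability calculations are also available for a reduced equation describing the expanding plasma, cf.\ \cite{BSY,MMB}. We are not aware of a proof of existence, uniqueness or nonlinear stability of the isotropic fixed point.

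\noindent On the mathematical side, the loss of particles at zero momentum is well understood for the Kompaneets equation, cf.\ \cite{EHV,LLP,BILLP}. There the temperature is prescribed and a comparison principle holds. From \cite{LLP,BILLP} we borrow the idea of controlling the singular boundary by an inequality of Oleinik type. Kierkels and Vel\'azquez \cite{KV} constructed self-similar energy cascades for a different kinetic equation, which arises in wave turbulence.\\

\noindent Here we prove that the fixed point of the gluon model exists, is unique and is globally attracting (Theorems \ref{t:main} and \ref{t:unique}). The data need not be monotone, smooth, rapidly decaying or close to the profile, and we keep the full Bose factor $f(1+f)$. The main obstacle is the nonlocal temperature, which rules out a direct comparison of two solutions. We therefore regard the temperature as given and show that each solution merges with a decreasing one. The logarithmic slope of the latter obeys a comparison principle, in the spirit of the steepness argument of \cite{KPP}, in which the temperature enters through a single dimensionless number. An oscillation of this number bounds the oscillation of the shape, and conversely. An explicit inequality shows that the two bounds are compatible only if both oscillations vanish.

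\noindent Section \ref{s:model} introduces the model and the notion of solution. In Section \ref{s:analysis} we treat first the equation with a given temperature and then the coupled problem. Section \ref{s:ntfp} contains the construction of the fixed point and the proof of convergence.

\section{A Fokker--Planck type model for overoccupied gluons}\label{s:model}

\noindent Let $f=f(p,t)$ be the occupation number of gluons with momentum of modulus $p>0$. Integrals without limits are taken over $(0,\infty)$. With the coupling and the constant Coulomb logarithm absorbed in the time variable, the equation of \cite{BLM} is
\begin{equation}\label{e:f}
\p_t f=\frac1{p^2}\p_p\Bigl(p^2\bigl[I_a\p_pf+I_bf(1+f)\bigr]\Bigr),\quad
I_a=\int p^2f(1+f)\,dp,\quad I_b=2\int pf\,dp.
\end{equation}
We consider data $f(p,0)=u_0(p)/(\eps p)$ and set $u(p,t)=\eps p f(p,\eps^2t)$. Then
\begin{equation}\label{e:u}
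u_t=A\,u_{pp}+\frac Bp\,(u^2+\eps pu)_p,\qquad A=\int(u^2+\eps pu)\,dp,\qquad B=2\int u\,dp.
\end{equation}
The energy is $\int p^2u\,dp$, and $N(t)=\int pu\,dp$ counts the particles outside the condensate. We denote the total number of particles by $N_*$ and assume:
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:1} $u_0\in L^\infty(0,\infty)$, $u_0\ge0$ and $0<E:=\int p^2u_0\,dp<\infty$.
\item\label{a:2} $\eps\in[0,1]$ and $\int pu_0\,dp\le N_*\le\infty$.
\end{enumerate}
This includes the usual datum $f(p,0)=\eps^{-1}\mathbf 1_{\{p<1\}}$.

\subsection{Condensation at zero momentum}
Put
\[
\hu=u+\tfrac12\eps p .
\]
Before condensation $f$ is regular at the origin, so that $\hu_p(0,t)\ge0$. In the presence of a condensate the expansion of \cite{BWY} is $f=c(t)/p-\frac12+\dots$, that is $\hu_p(0,t)=0$. The following definition contains both regimes and makes no assumption on how the solution passes between them. We write $z_\pm=\max(\pm z,0)$.

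\begin{defn}\label{d:sol}
A solution is a nonnegative function $u\in C([0,\infty);L^1((1+p^2)dp))$ with $u(\cdot,0)=u_0$, which is bounded on bounded time intervals, solves \eqref{e:u} classically for $p,t>0$, and satisfies:
\begin{enumerate}[label=(B\arabic*)]
\item\label{b:1} $\lim_{\delta\to0}\int_I(\hu_p)_-(\delta,t)\,dt=0$ for every compact interval $I\subset(0,\infty)$;
\item\label{b:2} $N\le N_*$, and $\lim_{\delta\to0}\int_I|\hu_p(\delta,t)|\,dt=0$ if in addition $N<N_*$ on $I$.
\end{enumerate}
\end{defn}

\noindent We mostly use the time $\tau=\int_0^tA\,dt'$ and the inverse temperature $\ka=B/A$. Lemma \ref{l:energy} will show that $t\mapsto\tau$ is a bijection of $[0,\infty)$. The equation takes the two equivalent forms
\begin{subequations}\label{e:tau}
\begin{align}
u_\tau&=u_{pp}+\frac\ka p\,(u^2+\eps pu)_p,\label{e:taua}\\
\hu_\tau&=\hu_{pp}+\frac{2\ka\hu}{p}\,\hu_p-\frac{\ka\eps^2}2.\label{e:taub}
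\end{align}
\end{subequations}

\subsection{Self-similar solutions in the case $\eps=0$}
The choice $\eps=0$ replaces $f(1+f)$ by $f^2$ and gives the classical wave model. For $a>0$ the functions $u=a\tau^{-3/2}W(p/\sqrt\tau)$ and $\ka=\tau^{3/2}/a$ solve this model if
\begin{subequations}\label{e:W}
\begin{align}
&W''+\Bigl(\frac x2+\frac{2W}x\Bigr)W'+\frac32W=0,\qquad W'(0)=0,\label{e:Wa}\\
&\int W^2dx=2\int W\,dx.\label{e:Wb}
\end{align}
\end{subequations}
In the time $t$ the solution of energy $E$ is
\begin{equation}\label{e:ntfp}
u_*(p,t)=\frac{a}{L(t)^3}W\Bigl(\frac p{L(t)}\Bigr),\qquad
a=\frac{E}{\int x^2W\,dx},\qquad L(t)=\Bigl(\frac72\,a^2t\int W^2dx\Bigr)^{1/7}.
\end{equation}
Thus $u_*/p$ has the form $t^{-4/7}F(t^{-1/7}p)$. This is the non-thermal fixed point.

\section{Analysis of the kinetic model}\label{s:analysis}

\noindent Throughout, $c$, $C$ and $C_i$ are positive constants that depend only on $u_0$. Constants that may also depend on a particular solution or on a compact time interval are denoted by $D$.

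We use the classical theory of semilinear parabolic equations away from $p=0$, cf.\ \cite{Li}. In particular, for a bounded solution of \eqref{e:tau} with continuous $\ka$, all $p$-derivatives are continuous and $C^1$ in time for $p,\tau>0$. The interior gradient estimate gives $|u_p|\le D(1+1/p)$ on compact time intervals in $(0,\infty)$.

\subsection{Analysis of the equation for a given temperature}
In this subsection $\ka$ is any positive continuous function of $\tau$. We begin with a maximum principle that tolerates the singular drift.

\begin{lem}\label{l:max}
Let $0<P\le\infty$. Let $z\in C^{2,1}((0,P)\times(\tau_a,\tau_b])$ be bounded from above, with $z$ and $z_p$ continuous up to $\tau=\tau_a$ and, if $P<\infty$, up to $p=P$. Assume that $z\le0$ on these parts of the boundary and that
\[
z_\tau\le z_{pp}+bz_p+Dz\quad\text{wherever }z>0,\qquad 0\le b\le D(p+1/p).
\]
Then $z\le0$, provided that
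\[
\text{\rm(a)}\quad\lim_{\delta\to0}\int_{\tau_a}^{\tau_b}(z_p)_-(\delta,\tau)\,d\tau=0
\qquad\text{or}\qquad\text{\rm(b)}\quad b\ge 2/p.
\]
\end{lem}

\begin{proof}
Multiplying $z$ by $e^{-D\tau}$ removes the term $Dz$. For $\eta>0$ the function $\varphi=\eta e^{(2D+3)\tau}(1+p^2)$ satisfies $\varphi_\tau>\varphi_{pp}+b\varphi_p$. In case (b) the function $1/p$ is a supersolution. Hence $z-\varphi-\eta/p$ has no positive maximum, and we let $\eta\to0$.

In case (a) set $j(\tau)=(z_p)_-(\delta,\tau)+\varphi_p(\delta,\tau)+\delta$ and
\[
Y(p,\tau)=\int_{\tau_a}^\tau\frac{j(r)}{\sqrt{\pi(\tau-r)}}\exp\Bigl(-\frac{(p-\delta)^2}{4(\tau-r)}\Bigr)dr,\qquad p\ge\delta.
\]
This function solves the heat equation and decreases in $p$, so it is a supersolution because $b\ge0$. Since $Y_p(\delta,\tau)=-j(\tau)$, the function $z-\varphi-Y$ has positive slope at $p=\delta$. It therefore has no positive maximum in $p\ge\delta$. Finally $Y\le(p-\delta)^{-1}\int_{\tau_a}^{\tau_b}j\,dr$, and the claim follows by letting first $\delta\to0$ and then $\eta\to0$.
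\end{proof}

\noindent The next estimate holds whether or not a condensate is present.

\begin{lem}\label{l:oleinik}
Let $u\ge0$ solve \eqref{e:tau} for $\tau>0$, be bounded on bounded time intervals and satisfy \ref{b:1}. Then
\begin{equation}\label{e:oleinik}
\hu_p(p,\tau)\ge-\frac{p}{2K(\tau)},\qquad K(\tau):=\int_0^\tau\ka\,dr.
\end{equation}
\end{lem}

\begin{proof}
Fix $\tau_a>0$ and put $b=2\ka\hu/p$ and $Z=-(K(\tau)-K(\tau_a))\hu_p-p/2$. Differentiating \eqref{e:taub} gives
\[
Z_\tau-Z_{pp}-(bZ)_p=-\ka\hu_p+(bp/2)_p=0.
\]
By Kato's inequality $Z_+$ is a distributional subsolution of this equation. It vanishes at $\tau=\tau_a$, and it vanishes for large $p$ because $\hu_p$ is bounded for $p\ge1$. We test with $(p-\delta)_+$ and use $b\ge0$ to obtain
\[
\int(p-\delta)_+Z_+(p,\tau)\,dp\le\int_{\tau_a}^\tau Z_+(\delta,r)\,dr.
\]
By \ref{b:1} the right hand side tends to zero with $\delta$. Hence $Z\le0$, and we let $\tau_a\to0$.
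\end{proof}

\noindent We now turn to decreasing solutions of the equation with $\eps=0$,
\begin{equation}\label{e:v}
v_\tau=v_{pp}+\frac{2\ka v}{p}v_p .
\end{equation}

\begin{lem}\label{l:v}
For $\alpha,\tau_0>0$ there is a solution of \eqref{e:v} for $\tau\ge\tau_0$ with $v(p,\tau_0)=\alpha e^{-p^2/4\tau_0}$, $0\le v\le\alpha$ and $0\le-v_p\le\alpha p/(2\tau_0)$.
\end{lem}

\begin{proof}
Solve \eqref{e:v} on $p>\delta$ with $v_p(\delta,\tau)=0$ and the datum $\alpha e^{-(p-\delta)^2/4\tau_0}$. Then $0\le v\le\alpha$, and $q=-v_p$ satisfies
\[
q_\tau=q_{pp}+\frac{2\ka v}p\Bigl(q_p-\frac qp\Bigr)-\frac{2\ka}pq^2,\qquad q(\delta,\tau)=0.
\]
Here $0$ is a subsolution and $\alpha p/(2\tau_0)$ is a supersolution. Interior estimates allow us to let $\delta\to0$ along a sequence.
\end{proof}

\noindent This solution extends continuously to $p=0$. We regard it as a function of $y=p^2/2$ and set
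\[
g=-v_y=-v_p/p,\qquad \ga(\tau)=\ka(\tau)\,v(0,\tau).
\]
The following comparison principle for $g/v$ involves $\ka$ only through $\ga$.

\begin{prop}\label{p:slope}
Let $v$ be as in Lemma \ref{l:v} and $\tau_0\le\tau_a<\tau_b$. Let $\sg\in C^{2,1}([0,\infty)\times[\tau_a,\tau_b])$ lie between two positive constants and satisfy $0\le\sg_y\le\sg^2$. Put $\psi=\exp(-\int_0^y\sg\,dy')$ and
\[
\cR[\sg]=\sg_\tau-2y\sg_{yy}-3\sg_y+4y\sg\sg_y+2\sg^2+2\ga\psi\,(\sg^2-\sg_y).
\]
If $\cR[\sg]\ge0$ and $g\le\sg v$ at time $\tau_a$, then $g\le\sg v$ and $v\ge v(0,\tau)\psi$ on $[\tau_a,\tau_b]$. The same holds with all four inequalities reversed.
\end{prop}

\begin{proof}
Equation \eqref{e:v} reads $v_\tau=2yv_{yy}+(1+2\ka v)v_y$. The operator
\[
\cP=\p_\tau-2y\p_y^2-(3+2\ka v)\p_y=\p_\tau-\p_p^2-\frac{2+2\ka v}p\,\p_p
\]
satisfies $\cP v=2g$, $\cP g=-2\ka g^2$ and $\cP(\sg v)=v\cP\sg+(2\sg+4y\sg_y)g$. For the bounded function $Z=g-\sg v$ this gives
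\[
\cP Z+dZ=-v\cR[\sg]-2v(\sg^2-\sg_y)(\ka v-\ga\psi),
\]
where $d=2\ka(g+\sg v)+2\sg+4y\sg_y\ge0$. Since $(v/\psi)_y=-Z/\psi$, we have
\begin{equation}\label{e:volterra}
\ka v-\ga\psi=-\ka\int_0^y\frac{\psi(y)}{\psi(y')}Z(y')\,dy'.
\end{equation}
The kernel is positive and its integral is at most $1/\inf\sg$. If $\cR[\sg]\ge0$, it follows that $\cP Z+dZ\le D\sup_yZ_+$.

Let $m$ be the supremum of $Z_+$ over the times up to $\min(\tau_b,\tau_a+1/(2D))$. Lemma \ref{l:max}(b), applied to $Z-Dm(\tau-\tau_a)$, yields $m\le m/2$. Thus $m=0$, and by iteration $Z\le0$ up to time $\tau_b$. The bound on $v$ follows from \eqref{e:volterra}. For the reversed statement we argue with $-Z$.
\end{proof}

\subsection{Analysis of the fully coupled problem}
From now on $\ka=B/A$, and \ref{a:1} and \ref{a:2} are in force. Let $e(R,\tau)=\int_R^\infty p^2u\,dp$. The first lemma does not use the boundary conditions.

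\begin{lem}\label{l:energy}
The energy of a solution equals $E$ at all times, and
\begin{equation}\label{e:tail}
e(R,\tau)\le e(R/2,0)+\frac C{R^2}\int_0^\tau e(R/2,r)\,dr\le e(R/2,0)+\frac{CE\tau}{R^2}.
\end{equation}
There is $\rho=\rho(u_0)$ such that, with $R=\rho\sqrt{1+\tau}$,
\begin{equation}\label{e:crude}
\int_0^Rp^2u\,dp\ge\frac E2,\qquad B\ge\frac E{R^2},\qquad A\ge\frac{E^2}{R^5},\qquad\ka\le\frac{4R^3}E.
\end{equation}
In particular $t\le C(1+\tau)^{7/2}$, so that $\tau\to\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
As long as $u\not\equiv0$, every test function $\zeta\in C_c^\infty(0,\infty)$ satisfies
\[
\frac d{d\tau}\int\zeta u\,dp=\int\zeta''u\,dp-\ka\int(\zeta/p)'(u^2+\eps pu)\,dp.
\]
If $p^2$ is cut off at the scales $\delta$ and $1/\delta$, then $\zeta''$ and $(\zeta/p)'$ stay bounded as $\delta\to0$. By dominated convergence we may take $\zeta=p^2$, for which the right hand side is $B-\ka A=0$. Thus the energy is conserved, and by continuity $u$ never vanishes identically.

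Next take $\zeta=p^2\chi(p/R)$, where $\chi$ is smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Then $(\zeta/p)'\ge0$ and $|\zeta''|\le C\mathbf 1_{\{p\ge R/2\}}$, which proves \eqref{e:tail}.

For large $\rho$ this gives the first two bounds in \eqref{e:crude}. The Cauchy--Schwarz inequality then gives $\|u\|_2\ge ER^{-5/2}$ and
\[
\int u\,dp\le R^{1/2}\|u\|_2+ER^{-2}\le2R^{1/2}\|u\|_2 .
\]
The remaining bounds follow from $A\ge\|u\|_2^2$ and $dt/d\tau=1/A$.
\end{proof}

\noindent Negative powers of $\eps$ are understood as $+\infty$ when $\eps=0$.

\begin{lem}\label{l:decay}
Every solution satisfies, for all $\tau>0$,
\begin{equation}\label{e:sup}
\|u(\cdot,\tau)\|_\infty\le C\bigl(K(\tau)^{-3/5}+\eps^{3/4}\bigr).
\end{equation}
There is $\tau_1=\tau_1(u_0)\ge2$ such that for $\tau_1\le\tau\le\eps^{-1/2}$
\begin{equation}\label{e:decay}
u\le C\tau^{-3/2},\qquad c\,\tau^{3/2}\le\ka\le C_0\tau^{3/2},\qquad N<N_*.
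\end{equation}
\end{lem}

\begin{proof}
Let $\mu=u(p_0,\tau)>0$ and $r=\min(\mu/(2\eps),\sqrt{\mu K})$. By \eqref{e:oleinik} we have $u\ge\mu/2$ on $[p_0,(p_0^2+r^2)^{1/2}]$. Hence $E\ge\mu r^3/6$, which is \eqref{e:sup}.

Since $N^2\le EB/2$, the estimates \eqref{e:crude} and \eqref{e:sup} imply for $1\le\tau\le\eps^{-1/2}$
\begin{equation}\label{e:K}
\frac1{K'}=\frac AB\le\frac{\|u\|_\infty}2+\frac{\eps N}B\le \frac{\|u\|_\infty}2+C\eps\sqrt\tau\le C\bigl(K^{-3/5}+\tau^{-3/2}\bigr).
\end{equation}
We compare $K$ with $c_1(\tau-1)^{5/2}$, where $c_1\le1$, and note that $K(1)>0$. At a first time of contact we would have
\[
\tfrac52c_1(\tau-1)^{3/2}\ge K'\ge(2C)^{-1}c_1^{3/5}(\tau-1)^{3/2},
\]
which is false for small $c_1$. So $K\ge c\tau^{5/2}$ for $2\le\tau\le\eps^{-1/2}$. The bounds on $u$ and $\ka$ now follow from \eqref{e:sup}, \eqref{e:K} and \eqref{e:crude}. Splitting the integral at $p=\sqrt\tau$ gives $N\le C\tau^{-1/2}$, which is less than $\int pu_0\,dp\le N_*$ for $\tau\ge\tau_1$.
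\end{proof}

\noindent These estimates lead to global existence, including the passage through condensation.

\begin{thm}\label{t:exist}
Under assumptions \ref{a:1} and \ref{a:2} there is a solution in the sense of Definition \ref{d:sol}.
\end{thm}

\begin{proof}
\emph{Approximation.} Let $\bar\ka(\tau)=8\rho^3(1+\tau)^{3/2}/E$ and $\delta\in(0,1)$. We solve \eqref{e:taua} on $p>\delta$, successively on the intervals $[n\delta,(n+1)\delta]$, and extend the solution by zero to $p<\delta$. On each interval $\ka$ is frozen at the value of $\min(B/A,\bar\ka)$ at time $n\delta$, with $B/A=\infty$ if $u\equiv0$. At $p=\delta$ we impose
\[
u_p=-\eps/2\quad\text{if }N(n\delta)<N_*,\qquad u_p=u/\delta\quad\text{otherwise.}
\]
Each step is a semilinear problem without singular coefficients. Its solution is classical for $\tau>n\delta$, has finite energy, and satisfies $|u_p|\le D(\tau-n\delta)^{-1/2}$.

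The function $0$ is a subsolution. A supersolution for both boundary conditions is
\[
\bar u=m(\tau)+\tfrac\eps2e^{\delta-p},\qquad m'=1+\bar\ka(m+1),\quad m(0)=\|u_0\|_\infty,
\]
because $\bar u_p\le0$ and $2\bar u_p+\eps\le\eps p$. The approximations are therefore global and bounded on bounded time intervals, uniformly in $\delta$. In the rest of the proof $D$ is independent of $\delta$.

\emph{Passage to the limit.} The first inequality in \eqref{e:tail} holds for the approximations if $R\ge2$. With $R=2$ and Gronwall's lemma it bounds their energy, and with large $R$ it shows that their energy tails are uniformly small. For $\zeta\in C_c^\infty(0,\infty)$ and small $\delta$, the function $\zeta u$ solves the heat equation with a source $F_0+\p_pF_1$, where the $F_i$ are uniformly bounded and supported in $\operatorname{supp}\zeta$. Hence
\[
\|\zeta u(\tau)-e^{\tau\p_p^2}(\zeta u_0)\|_1\le D\sqrt\tau .
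\]
Together with interior estimates, these facts give a sequence $\delta\to0$ along which the approximations converge in $C([0,T];L^1((1+p^2)dp))$ for every $T$, and locally uniformly with their $p$-derivatives for $p,\tau>0$.

As long as the limit $u$ is nonzero and $B/A<\bar\ka$, it solves \eqref{e:taua} with $\ka=B/A$. On this time interval Lemma \ref{l:energy} shows that the energy is $E$ and that $B/A\le\bar\ka/2$. By continuity the interval is $[0,\infty)$.

\emph{Boundary conditions.} The approximations satisfy $\hu_p(\delta,\tau)\ge0$. So the proof of Lemma \ref{l:oleinik} applies to them, with test functions $(p-\delta')_+$ and $\delta'\downarrow\delta$. Thus \eqref{e:oleinik} holds for them and for the limit, which gives \ref{b:1}. They also satisfy
\[
-\frac{dN}{d\tau}=\bigl[\delta u_p-u+\ka(u^2+\eps\delta u)\bigr]_{p=\delta}.
\]
The right hand side is bounded, and it is nonnegative under the second boundary condition. Hence $N\le N_*+D\delta$, and $N\le N_*$ in the limit.

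Let $I\subset(0,\infty)$ be a compact interval on which the limit has $N<N_*$. For small $\delta$ we then have $\hu_p(\delta,\cdot)=0$ on $I$. By \eqref{e:taub} and \eqref{e:oleinik}, $\hu_{pp}\le\hu_\tau+D$ for $p\le1$. Integration over $(\delta,p)\times I$ gives $\int_I\hu_p(p,\tau)\,d\tau\le Dp$. Combined with \eqref{e:oleinik} this yields $\int_I|\hu_p(p,\tau)|\,d\tau\le Dp$, and \ref{b:2} follows.

Finally \eqref{e:sup} and conservation of energy show that $A$ is bounded for $\tau\ge1$. Therefore $t=\int_0^\tau A^{-1}dr$ tends to infinity with $\tau$.
\end{proof}

\section{The non-thermal fixed point}\label{s:ntfp}

\subsection{Existence of the profile}
We solve \eqref{e:W} by shooting, as is done for very singular solutions of the heat equation with absorption in \cite{BPT}. With $W(x)=w(\xi)$ and $\xi=x^2/2$, equation \eqref{e:Wa} becomes
\begin{equation}\label{e:w}
2\xi w''+(1+\xi+2w)w'+\tfrac32w=0.
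\end{equation}
Multiplying \eqref{e:Wa} by $x^2$ and integrating gives the identity
\begin{equation}\label{e:moment}
\int_0^X(W^2-2W)\,dx=X^2W'(X)+\bigl(\tfrac12X^3-2X\bigr)W(X)+XW(X)^2.
\end{equation}

\begin{prop}\label{p:profile}
Problem \eqref{e:W} has a smooth positive solution with the following properties. The value $\ga_*=W(0)$ lies in $[2,2\sqrt2]$, the function $w$ is convex, and $\sg_*=-w'/w$ is nondecreasing with
\[
\frac\beta2=\sg_*(0)\le\sg_*\le\frac12,\qquad\beta:=\frac3{1+2\ga_*}.
\]
In particular $\ga_*e^{-x^2/4}\le W(x)\le\ga_*e^{-\beta x^2/4}$.
\end{prop}

\begin{proof}
For $w(0)=\ga>0$, equation \eqref{e:w} can be written as
\[
w'(\xi)=-\frac12\int_0^1r^{\ga-1/2}F(r\xi)\,dr,\qquad F=\bigl(\xi+2(w-\ga)\bigr)w'+\tfrac32w.
\]
The right hand side, as a function of $w'$, is a contraction on a ball of bounded holomorphic functions on a small disc, locally uniformly in $\ga$. We obtain a solution that is analytic at $0$ and depends continuously on $\ga$.

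Let $[0,\xi_\ga)$ be the maximal interval on which it is positive. We have $w'(0)<0$, and \eqref{e:w} would give $w''<0$ at a first zero of $w'$. So $w'<0$ on this interval. If $\xi_\ga<\infty$, then $w(\xi_\ga)=0$ and $w'(\xi_\ga)$ is finite, since the equation is linear in $w'$. The function $\sg=-w'/w>0$ satisfies
\[
2\xi\sg'=2\xi\sg^2-(1+\xi+2w)\sg+\tfrac32,\qquad\sg(0)=\frac3{2(1+2\ga)},
\]
and after differentiation
\begin{equation}\label{e:sigma}
2\xi\sg''+(3+\xi+2w-4\xi\sg)\sg'=\sg m,\qquad m:=2\sg(1+w)-1.
\end{equation}
Note that $m(0)>0$, so $\sg'(0)>0$. Consider the open sets
\[
S_1=\{\ga:\sg>\tfrac12\text{ somewhere in }[0,\xi_\ga)\},\qquad
S_2=\{\ga:\sg'<0\text{ somewhere in }[0,\xi_\ga)\}.
\]

They are disjoint. Indeed, let $\ga\in S_2$ and let $\xi_0$ be the first zero of $\sg'$. Then $m(\xi_0)\le0$ by \eqref{e:sigma}, and $m'(\xi_0)=2\sg w'<0$. To the right of $\xi_0$, as long as $m<0$, equation \eqref{e:sigma} gives $\sg'<0$ and hence $m'<0$. Thus $\sg$ decreases on $(\xi_0,\xi_\ga)$, and its maximum $\sg(\xi_0)$ is less than $\frac12$ because $m(\xi_0)\le0$.

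The value of $\sg(0)$ shows that $(0,1)\subset S_1$. Now let $\ga\notin S_2$. Then $w$ is log-concave, and it either has a zero or decays exponentially. We extend it by zero in the first case. In both cases \eqref{e:moment} gives $\int W^2\le2\int W$. Log-concavity implies $W(x/\sqrt2)^2\ge\ga W(x)$, so $\sqrt2\int W^2\ge\ga\int W$. Hence $\ga\le2\sqrt2$, and $S_2$ is not empty.

Since $(0,\infty)$ is connected, there is $\ga_*\notin S_1\cup S_2$. For this value $\sg$ is nondecreasing and at most $\frac12$, so $\xi_{\ga_*}=\infty$. Letting $X\to\infty$ in \eqref{e:moment} gives \eqref{e:Wb}, and $W\le\ga_*$ then gives $\ga_*\ge2$. Finally $G=-w'>0$ solves
\[
2\xi G''+(3+\xi+2w)G'+\bigl(\tfrac52-2G\bigr)G=0,\qquad G(0)<\tfrac34 .
\]
Therefore $G'(0)<0$, and $G''$ would be negative at a first zero of $G'$. This is impossible, so $w$ is convex.
\end{proof}

\noindent We fix this profile and write $\phi=W/\ga_*$, so that $2\int\phi\big/\int\phi^2=\ga_*$. The next lemma measures how this ratio responds to a change of shape.

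\begin{lem}\label{l:ratio}
Let $\psi$ be continuous and strictly decreasing, with $\phi(x/\mu_1)\le\psi(x)\le\phi(x/\mu_2)$ for $x\ge0$, where $0<\mu_1\le\mu_2$. Then
\[
\Bigl|\frac{2\int\psi\,dx}{\int\psi^2dx}-\ga_*\Bigr|\le\frac{(\ga_*-1)^2}{\ga_*}\cdot\frac{\mu_2-\mu_1}{\mu_1}.
\]
\end{lem}

\begin{proof}
Let $X$ and $X_*$ be the inverse functions of $\psi$ and $\phi$ on $(0,1)$. Then $\mu_1X_*\le X\le\mu_2X_*$, $\int\psi=\int_0^1X\,dr$ and $\int\psi^2=\int_0^12rX\,dr$. By \eqref{e:Wb},
\[
J:=\int_0^12(\ga_*r-1)_+X_*\,dr=\int_0^12(1-\ga_*r)_+X_*\,dr .
\]
Consequently
\[
\Bigl|2\int\psi-\ga_*\int\psi^2\Bigr|=\Bigl|\int_0^12(1-\ga_*r)(X-\mu_1X_*)\,dr\Bigr|\le(\mu_2-\mu_1)J.
\]
The function $(\ga_*-1/r)_+$ is nondecreasing and $X_*$ is decreasing. Chebyshev's inequality for the probability measure $2r\,dr$ therefore gives
\[
J\le\frac{(\ga_*-1)^2}{\ga_*}\int_0^12rX_*\,dr\le\frac{(\ga_*-1)^2}{\ga_*\mu_1}\int\psi^2dx.\qedhere
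\]
\end{proof}

\subsection{Reduction to a decreasing solution}
Let $u$ be any solution. We work on the interval $\tau_2\le\tau\le\eps^{-1/2}$, where $\tau_2=4\tau_1$, in the variables
\[
x=\frac p{\sqrt\tau},\quad s=\log\tau,\quad U=\tau^{3/2}u,\quad k=\tau^{-3/2}\ka,\quad\eps_s=\eps\tau^2,\quad\hat U=U+\frac{\eps_sx}2.
\]
By Lemma \ref{l:decay} we have $U\le C$, $c\le k\le C_0$ and $\eps_s\le1$, and the Neumann condition in \ref{b:2} holds. Equation \eqref{e:taub} becomes
\begin{equation}\label{e:U}
\hat U_s=\cL\hat U+\frac{2k\hat U}x\hat U_x-\frac{k\eps_s^2}2,\qquad\cL=\p_x^2+\frac x2\p_x+\frac32 .
\end{equation}
We shall use the weight $h(x)=(1+x^2)^{-2}$, which satisfies
\begin{equation}\label{e:h}
\cL h\le\Bigl(-\frac12+\frac{22}{1+x^2}\Bigr)h\le-\frac h4+22\cdot\mathbf 1_{\{x\le10\}} .
\end{equation}
We also put $\omega(s)=e(\sqrt\tau/2,0)$. This function depends only on $u_0$ and tends to zero as $s\to\infty$. By \eqref{e:tail},
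\begin{equation}\label{e:tailU}
\int_X^\infty x^2U\,dx\le\omega(s)+CX^{-2}\qquad\text{for }X\ge1.
\end{equation}

\begin{lem}\label{l:U}
We have $U\le C(h+\omega(s))$ for all $x>0$, and $U\ge c$ for $0<x\le10$.
\end{lem}

\begin{proof}
Fix $\tau$ and put $\tilde u(x,r)=\tau^{3/2}u(\sqrt\tau x,\tau r)$ for $r\in[\frac14,1]$. By \eqref{e:taua} and \eqref{e:decay}, $\tilde u\le C$ and
\[
\tilde u_r=\tilde u_{xx}+b\tilde u_x+d\tilde u,\qquad0\le b,d\le C(1+1/x).
\]
We use two standard estimates for nonnegative solutions of such equations, whose constants depend only on the geometry and on local bounds for $b$ and $d$, cf.\ \cite{AS,Li}. The first is the local maximum estimate. Together with \eqref{e:tail} it gives, for $x\ge2$,
\[
\tilde u(x,1)\le C\int_{1/2}^1\int_{x-1}^{x+1}\tilde u\,dx'dr\le Cx^{-2}\bigl(\omega(s)+x^{-2}\bigr).
\]
This proves the upper bound. The second is Harnack's inequality, which for a compact interval $I\subset(0,\infty)$ reads
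\[
\sup_I\tilde u(\cdot,\tfrac12)\le C_I\inf_{I\times[3/4,1]}\tilde u .
\]
By \eqref{e:crude} we have $\int_0^\rho x^2\tilde u(x,\frac12)\,dx\ge E/2$. As $\tilde u\le C$, it follows that $\tilde u(\cdot,\frac12)\ge c$ at some point of $[c,\rho]$. Hence $\tilde u\ge c_2$ on $[\frac12,10]\times[\frac34,1]$ for some $c_2=c_2(u_0)>0$.

On $(0,\frac12)\times(\frac34,1]$ we apply Lemma \ref{l:max}(a) to $z=c_2(x^2+2r-\frac74)-\tilde u$. Indeed $z_r\le z_{xx}+bz_x$, and $z\le0$ for $r=\frac34$ and for $x=\frac12$. Condition (a) follows from \ref{b:2}, since $-u_p\ge-\hu_p$. We conclude that $\tilde u(x,1)\ge c_2/4$ for $x\le\frac12$.
\end{proof}

\noindent To each solution $u$ we associate a function $v$ from Lemma \ref{l:v}, driven by the inverse temperature $\ka$ of $u$. We start it at $\tau_2$ in such a way that $V=\tau^{3/2}v$ has the initial value $G(x)=C_0^{-1}e^{-x^2/4}$. Then $V_s=\cL V+2kVV_x/x$.

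\begin{lem}\label{l:V}
We have $G\le V\le Ch$. In particular $\ga=kV(0,s)\le C_1$. Moreover
\begin{equation}\label{e:gv}
\frac v{2(1+C_1)\tau}\le g\le\frac v{2\tau}.
\end{equation}
\end{lem}

\begin{proof}
We compute $\cL G+2kGG'/x=G(1-kG)\ge0$. Since $h'/x=-4(1+x^2)^{-3}$ and $k\ge c$, inequality \eqref{e:h} shows that $\Psi=Ch$ satisfies $\cL\Psi+2k\Psi\Psi'/x\le0$ for large $C$. For $\Psi=G$ or $\Psi=Ch$ and $z=V-\Psi$ we have $VV_x-\Psi\Psi'=Vz_x+\Psi'z$ with $\Psi'\le0$. So Lemma \ref{l:max}(a) gives both bounds on $V$.

At time $\tau_2$ we have $g=v/(2\tau_2)$. Also $\cR[1/(2\tau)]\ge0$ and $\cR[1/(2(1+C_1)\tau)]\le0$. Thus \eqref{e:gv} follows from Proposition \ref{p:slope}.
\end{proof}

\noindent In order to obtain limits that are uniform in $\eps$, we use the following notation. For a quantity $q$ that depends on a solution and on $\tau$, let
\[
\Limsup q=\lim_{M\to\infty}\ \sup\bigl\{q:\ M\le\tau\le\eps^{-1/2}/M\bigr\}.
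\]
The supremum also runs over all $\eps$ and $N_*$ satisfying \ref{a:2} and over all solutions with datum $u_0$. We define $\Liminf$ in the same way, and write $q=o(1)$ if $\Limsup|q|=0$. For example $\omega(s)$ and $\eps_s$ are $o(1)$.

\begin{prop}\label{p:merge}
We have $\|U-V\|_\infty+\int x^2|U-V|\,dx=o(1)$. With $\tilde V=V/V(0,s)$,
\begin{equation}\label{e:feedback}
\ga=\frac{2\int\tilde V\,dx}{\int\tilde V^2dx}+o(1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:U} the difference $z=\hat U-V$ solves the linear equation
\[
\cM z:=z_s-\cL z-\frac{2k\hat U}xz_x-\frac{2kV_x}xz=-\frac{k\eps_s^2}2.
\]
Lemmas \ref{l:U} and \ref{l:V} give $\cM V=-2k\hat UV_x/x\ge c\,\mathbf 1_{\{x\le10\}}$. Since $h$ and $V$ decrease, we also have $\cM h\ge-\cL h$. By \eqref{e:h} there are constants $C_2$ and $\nu>0$, depending only on $u_0$, such that $H=h+C_2V$ satisfies
\[
\cM H\ge h/4\ge\nu H.
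\]
Furthermore $\hat U\le C+x/2$, so there is $C_3$ with $\cM\bigl(e^{C_3(s-s_0)}(1+x^2)\bigr)\ge1$ for $s\ge s_0$.

Fix $S>0$, let $s$ be large and put $s_0=s-S$. At time $s_0$ we have $|z|\le C(h+\omega(s_0))+\eps_sx/2$. On $[s_0,s]$ we have $|\cM z|\le C\eps_s$. Comparing $\pm z$ with the two supersolutions by Lemma \ref{l:max}(a), we find
\[
|z(x,s)|\le Ce^{-\nu S}h(x)+C\bigl(\omega(s-S)+\eps_s\bigr)e^{C_3S}(1+x^2).
\]
As $S$ is arbitrary, $\sup_{x\le X}|U-V|=o(1)$ for every $X$. The region $x\ge X$ is controlled by \eqref{e:tailU} and the upper bounds in Lemmas \ref{l:U} and \ref{l:V}. This proves the first claim. The second follows from
\[
k=\frac{2\int U\,dx}{\int U^2dx+\eps_s\int xU\,dx}
\]
and the bounds $G\le V\le Ch$.
\end{proof}

\subsection{Convergence and uniqueness}
It remains to close the loop between the number $\ga$ and the shape $\tilde V$.

\begin{prop}\label{p:loop}
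We have $\ga=\ga_*+o(1)$ and, with $a$ as in \eqref{e:ntfp},
\begin{equation}\label{e:conv}
\|U-aW\|_\infty+\int x^2|U-aW|\,dx=o(1).
\end{equation}
\end{prop}

\begin{proof}
Define
\[
\ga_+=\max(\ga_*,\Limsup\ga),\quad\ga_-=\min(\ga_*,\Liminf\ga),\quad\lambda_\pm=1+\beta(\ga_\pm-\ga_*).
\]
Lemma \ref{l:V} shows that $\ga_+<\infty$. Since $\tilde V\le1$, relation \eqref{e:feedback} gives $\ga_-\ge2$. Hence
\begin{equation}\label{e:lambda}
\lambda_-\ge\frac{7-\ga_*}{1+2\ga_*}>0.
\end{equation}
We set $\mu_\pm=\sqrt{\lambda_\pm}$, so that $\mu_-\le1\le\mu_+$.

\emph{Step 1: bounds on $\ga$ control the shape.} Let $\theta(\tau)=\theta_0+\lambda(\tau-M)$ with $\theta_0,\lambda>0$. For $\tau\ge M$ consider $\sg(y,\tau)=\sg_*(\xi)/\theta$, where $\xi=y/\theta$. By Proposition \ref{p:profile} this function is admissible in Proposition \ref{p:slope}, and $\psi=w(\xi)/\ga_*$. Using \eqref{e:sigma} we obtain
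\[
\theta^2\,\cR[\sg]=-(\lambda-1)(\sg_*+\xi\sg_*')+2(\ga-\ga_*)\,\psi\,(\sg_*^2-\sg_*').
\]
Convexity of $w$ gives $\psi\sg_*=-w'/\ga_*\le\beta/2$. Together with $0\le\sg_*'\le\sg_*^2$ this implies
\[
0\le2\psi(\sg_*^2-\sg_*')\le\beta\sg_*\le\beta(\sg_*+\xi\sg_*').
\]
Therefore $\cR[\sg]\le0$ if $\lambda-1\ge\beta(\ga-\ga_*)_+$, and $\cR[\sg]\ge0$ if $1-\lambda\ge\beta(\ga_*-\ga)_+$.

Let $0<\eta<\lambda_-/\beta$. Choose $M\ge\tau_2$ such that $\ga_--\eta\le\ga\le\ga_++\eta$ whenever $M\le\tau\le\eps^{-1/2}/M$. We apply Proposition \ref{p:slope} with the two choices
\[
\theta^+=(1+C_1)M+(\lambda_++\beta\eta)(\tau-M),\qquad\theta^-=\beta M+(\lambda_--\beta\eta)(\tau-M).
\]
The inequalities required at time $M$ follow from \eqref{e:gv} and $\beta/2\le\sg_*\le1/2$. The result is
\[
\phi\bigl(x\sqrt{\tau/\theta^-}\bigr)\le\tilde V(x,s)\le\phi\bigl(x\sqrt{\tau/\theta^+}\bigr).
\]
Here $\theta^\pm/\tau\to\lambda_\pm\pm\beta\eta$ as $\tau\to\infty$, and $\eta$ is arbitrary. So for any $0<\mu_1<\mu_-$ and $\mu_2>\mu_+$ there is $M'$ such that
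\begin{equation}\label{e:sandwich}
\phi(x/\mu_1)\le\tilde V(x,s)\le\phi(x/\mu_2)\qquad\text{whenever }M'\le\tau\le\eps^{-1/2}/M'.
\end{equation}

\emph{Step 2: bounds on the shape control $\ga$.} By \eqref{e:feedback}, \eqref{e:sandwich} and Lemma \ref{l:ratio},
\[
|\ga_\pm-\ga_*|\le\frac{(\ga_*-1)^2}{\ga_*}\cdot\frac{\mu_+-\mu_-}{\mu_-}.
\]
Adding these two inequalities gives
\[
\mu_+^2-\mu_-^2=\beta(\ga_+-\ga_-)\le2\beta\,\frac{(\ga_*-1)^2}{\ga_*}\cdot\frac{\mu_+-\mu_-}{\mu_-}.
\]
Suppose that $\mu_+>\mu_-$. Then
\[
2\lambda_-<\mu_-(\mu_++\mu_-)\le2\beta(\ga_*-1)^2/\ga_* .
\]
In view of \eqref{e:lambda} this forces $\ga_*(7-\ga_*)<3(\ga_*-1)^2$, that is
\[
(4\ga_*-1)(\ga_*-3)>0.
\]
But $2\le\ga_*\le2\sqrt2<3$. We conclude that $\mu_+=\mu_-=1$ and $\ga_+=\ga_-=\ga_*$.

\emph{Step 3: the amplitude.} Now \eqref{e:sandwich} shows that $\tilde V-\phi$ is $o(1)$, both uniformly and in $L^1(x^2dx)$. By Proposition \ref{p:merge}, $\int x^2V\,dx=E+o(1)$. Hence $V(0,s)=a\ga_*+o(1)$, and \eqref{e:conv} follows from Proposition \ref{p:merge}.
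\end{proof}

\noindent Returning to the time $t$ we obtain our main result.

\begin{thm}\label{t:main}
Let \ref{a:1} hold, let $W$ be the profile of Proposition \ref{p:profile}, and define $a$ and $L(t)$ by \eqref{e:ntfp}. For every $\eta>0$ there is $M=M(\eta,u_0)$ with the following property. For all $\eps$ and $N_*$ satisfying \ref{a:2}, every solution obeys
\[
\sup_{x>0}\bigl|L^3u(Lx,t)-aW(x)\bigr|+\int x^2\bigl|L^3u(Lx,t)-aW(x)\bigr|\,dx\le\eta,\qquad L=L(t),
\]
whenever $M\le t\le\eps^{-7/4}/M$. In particular, for $\eps=0$ the left hand side tends to zero as $t\to\infty$.
\end{thm}

\begin{proof}
By \eqref{e:conv} we have $\tau^{5/2}A=a^2\int W^2dx+o(1)$. We integrate $dt/d\tau=1/A$ and use \eqref{e:crude} on an initial time interval. This gives
\begin{equation}\label{e:Ltau}
L(t)=\sqrt\tau\,(1+o(1)).
\end{equation}
By \eqref{e:conv} and \eqref{e:Ltau} there is $M_1$ such that the asserted estimate holds, together with $t\ge c\tau^{7/2}$, whenever $M_1\le\tau\le\eps^{-1/2}/M_1$.

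Let $M\le t\le\eps^{-7/4}/M$ with $M$ large. Then $\tau\ge M_1$, because $t\le C(1+\tau)^{7/2}$. This finishes the case $\eps=0$. If $\eps>0$, then $\eps^{7/4}\le M^{-2}$, so $\tau':=\eps^{-1/2}/M_1\ge M_1$. The value of $t$ at $\tau'$ is at least $cM_1^{-7/2}\eps^{-7/4}$, which exceeds $\eps^{-7/4}/M$. Hence $\tau\le\tau'$.
\end{proof}

\begin{thm}\label{t:unique}
Equation \eqref{e:Wa} has exactly one positive solution in $C^2([0,\infty))$ with $\int x^2W\,dx<\infty$.
\end{thm}

\begin{proof}
Let $W_1$ be such a solution. Then $W_1''<0$ at every critical point, including $x=0$, so $W_1$ is decreasing. Finite energy implies $x^3W_1\to0$ as $x\to\infty$, and $x^2W_1'\to0$ along a sequence. By \eqref{e:moment}, $W_1$ satisfies \eqref{e:Wb}. Thus $(1+\tau)^{-3/2}W_1(p/\sqrt{1+\tau})$ is a solution with $\eps=0$ and $N_*=\infty$. Now \eqref{e:conv} gives $W_1=aW$, and \eqref{e:Wb} gives $a=1$.
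\end{proof}

\begin{rem}
In the time variable of \eqref{e:f} the window in Theorem \ref{t:main} is $\eps^2\ll t\ll\eps^{1/4}$. In this window the approximation to $f$ depends on the datum only through its energy $E/\eps$. The theorem also gives $N\sim aL^{-1}\int xW\,dx$. So for small $\eps$ condensation sets in within a time of order $\eps^2$, in agreement with the estimate in \cite{BWY}.
\end{rem}

\begin{rem}
The upper end of the window is sharp. Suppose that for some fixed $t_0>0$ the error in Theorem \ref{t:main} tended to zero along a sequence $\eps\to0$, uniformly for $t_0\le\eps^{7/4}t\le2t_0$. The functions $\eps^{-3/4}u(\eps^{-1/4}p,\eps^{-7/4}t)$ solve \eqref{e:u} with $\eps=1$, and they would converge to $u_*$ for $t_0\le t\le2t_0$. Then $u_*$ would solve \eqref{e:u} both for $\eps=0$ and for $\eps=1$. Subtraction gives $N\p_p^2u_*+B\,\p_p(pu_*)/p=0$. This is impossible, since only the second term is unbounded as $p\to0$.
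\end{rem}

\section{Conclusion}

\noindent We have shown that the non-thermal fixed point of the isotropic small angle gluon equation exists, is unique, and attracts all solutions whose data satisfy \ref{a:1}. For the classical wave model this is a statement about infinite time. With the full Bose factor it describes the entire intermediate regime, whose length is of order $\eps^{-7/4}$ initial collision times. The convergence rests on the bound $W(0)\le2\sqrt2$, which makes the feedback through the temperature too weak to sustain an oscillation of the shape.\\

\noindent Our argument gives no rate of convergence, and it would be interesting to relate the rate to the spectrum computed in \cite{DH}. We have not proved uniqueness for the Cauchy problem; Theorem \ref{t:main} applies to every solution. Anisotropic data, expansion of the plasma and the number changing collisions included in \cite{AKLM} lie outside the model studied here.

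\end{document}
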